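\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Robust quadratic sensing has no spurious local minima]{Low-rank recovery from corrupted rank-one measurements has no spurious local minima at the optimal sample size}
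\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic sensing is the problem of recovering an $n\times n$ positive semidefinite matrix $M$ of rank $r$ from the numbers $y_i=a_i^*Ma_i$, $i=1,\dots,m$. The case $r=1$ is phase retrieval. We study a smoothed $\ell_1$ loss in an $n\times p$ factor $U$, in which the smoothing width is optimized together with $U$. For $m\ge Cnr$ real or complex Gaussian vectors $a_i$, we prove that with high probability every local minimizer satisfies $UU^*=M$ exactly, even after an adversary has changed a constant fraction of the $y_i$. All other critical points have a direction of negative curvature. The sample size has the optimal order, it does not depend on the condition number of $M$, and it serves every search rank $p\ge r$, including $p=r$. For uncorrupted data, the same argument shows that plain least squares has no spurious local minima for any $p\ge r$ once $m\ge Cn(r+\log n)$.
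\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\F$ be $\R$ or $\mathbb C$. We want to recover a positive semidefinite matrix $M\in\F^{n\times n}$ of rank at most $r$ from
\[
y_i=a_i^*Ma_i+\xi_i,\qquad i=1,\dots,m,
\]
where the $a_i\in\F^n$ are independent standard Gaussian vectors and $\xi\in\R^m$ is an unknown error. This model appears in covariance sketching \cite{CCG}, in quantum state tomography \cite{KRT} and in the training of networks with quadratic activations. For $r=1$ it is phase retrieval. We allow $\xi$ to contain \emph{outliers}: entries of any size, chosen by an adversary who knows $M$ and all the $a_i$.

Semidefinite programming recovers $M$ from $O(nr)$ clean measurements \cite{CCG,KRT}. With an $\ell_1$ data fit it also tolerates outliers \cite{Hand,LSC,HLX}. It uses about $n^2$ variables, however, and so in practice one fits a factor $U\in\F^{n\times p}$. With the residuals $\rho_i(U)=\|U^*a_i\|^2-y_i$, the two usual losses are
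\begin{equation}\label{eq:usual}
L(U)=\frac1{2m}\sum_{i=1}^m\rho_i(U)^2\qquad\text{and}\qquad \frac1m\sum_{i=1}^m|\rho_i(U)| .
\end{equation}
Both are nonconvex. For well-conditioned $M$, gradient descent on $L$ succeeds from a spectral initialization when $m\gtrsim nr^4\log n$ \cite{LMCC}. For the $\ell_1$ loss, local methods converge in the presence of outliers if they start close to a solution \cite{DR,Char}.

\subsection{Motivation and Related Work}
This leaves a gap between the convex and the factored approach. \emph{Is there a simple factored loss with no spurious local minima under the conditions that suffice for convex programming: $O(nr)$ measurements, an arbitrary condition number, and a constant fraction of outliers?}

For clean measurements with the restricted isometry property, least squares has no spurious local minima \cite{BNS,GJZ,Zh}. Rank-one measurements do not have that property unless $m\gtrsim n^2$; see \cite{M1}. For $r=p=1$ and clean data, Sun, Qu and Wright \cite{SQW} proved that $L$ has a benign landscape when $m\gtrsim n\log^3n$, and this was lowered to $n\log n$ in \cite{CHLW2}. Cai, Huang, Li and Wang \cite{CHLW} reached $m\gtrsim n$ with a smoothed amplitude loss.

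For general $r$, McRae \cite[Theorem 4]{M1} proved that $L$ is benign for $m\gtrsim nr$ clean measurements if
\begin{equation}\label{eq:mcrae}
p\gtrsim\Big(1+\frac{n\log n}m\Big)\frac{\tr M}{\lambda_r(M)},
\end{equation}
and left open whether the dependence on the eigenvalues is needed. In \cite{M2} he treated the amplitude loss for $r=1$ with constant overparametrization. Most recently \cite{M3} he gave landscape theorems for the factored matrix LASSO that require upper isometry only on the tangent space at the true matrix, and derived a guarantee with near-optimal sample size for rank-one measurements. These guarantees concern least-squares fits, which a single large outlier can spoil.

Less is known with outliers. Ma and Fattahi \cite{MF} analysed the subgradient trajectory from a small initialization, for dense Gaussian measurement matrices. The closest landscape result we know is that of Zheng and Xue \cite{ZX}, who smooth the $\ell_1$ loss by convolution in the case $r=p=1$. A fixed smoothing width cannot give exact recovery, because one outlier already makes the gradient nonzero at the true signal.

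\subsection{Our contributions}
We answer the question affirmatively. The starting point is the idea of \cite{CHLW}: round off the corner of $|t|$ over a width that scales with the data. The gradient is then an average of subexponential, Lipschitz terms, which concentrates uniformly at the optimal sample size, and curvature needs to be tested only along the signal.

In \cite{CHLW} the width for the $i$-th term is proportional to the $i$-th measurement. That choice is unsuitable here, since $y_i$ may be corrupted and is insensitive to the small eigenvalues of $M$. We need a width proportional to the current error $UU^*-M$. This error is unknown, but minimizing over the width turns out to find it.

Let $\gamma$ be either of the functions
\[
\gamma_1(t)=\begin{cases}|t|,&|t|>1,\\ (t^2+1)/2,&|t|\le1,\end{cases}
\qquad\qquad \gamma_2(t)=\sqrt{1+t^2}.
\]
The first is the smoothing function of \cite{CHLW} with unit width. For a parameter $\beta>0$ we define the \emph{self-scaled loss}
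\begin{equation}\label{eq:F}
F(U)=\inf_{s>0}G(U,s),\qquad
G(U,s)=\frac sm\sum_{i=1}^m\Big[\gamma\Big(\frac{\rho_i(U)}s\Big)-\gamma(0)+\beta^2\Big].
\end{equation}
The infimum is a convex problem in one variable. Joint minimization over a scale is Huber's concomitant scale estimate from robust regression \cite{Huber}; see \cite{Sun} for a version with $\gamma_2$. Our contribution is its effect on the nonconvex landscape.

We measure the error vector after discarding its largest entries:
\[
\nu(\xi)=\min_{|E|\le\beta^4m}\ \frac1m\sum_{i\notin E}|\xi_i| .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\beta_0>0$ with the following property. Fix $0<\beta\le\beta_0$ and a subspace $V\subset\F^n$ of dimension $r\ge1$, and let $m\ge C_\beta nr$. With probability at least $1-C_\beta e^{-c_\beta n}$, the following hold simultaneously for all $M\succeq0$ with range in $V$, all $\xi\in\R^m$ and all $p\ge r$.
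\begin{enumerate}
\item If $U\in\F^{n\times p}$ and $\fn{UU^*-M}>\beta^{-4}\nu(\xi)$, then there is $\Delta$ with $\fn\Delta=1$ and
\[
\limsup_{t\downarrow0}\frac{F(U+t\Delta)-F(U)}{t^2}\le-\frac{\beta}{8\sqrt r}.
\]
In particular, every local minimizer of $F$ satisfies $\fn{UU^*-M}\le\beta^{-4}\nu(\xi)$.
\item If $\xi$ has at most $\beta^4m$ nonzero entries, then the local minimizers of $F$ are exactly the $U$ with $UU^*=M$, and all of them are global.
\end{enumerate}
The constants $C_\beta,c_\beta>0$ depend only on $\beta$.
\end{theorem}

\begin{remark}
The positive semidefinite matrices of rank $r$ form a manifold of dimension at least $nr/2$, so the order $nr$ is optimal. The condition $p\ge r$ is also necessary. As far as we know, part (2) is new even for phase retrieval. As in \cite{CHLW,M1}, the signal subspace is unknown to the loss but is fixed before the $a_i$ are drawn. The outlier fraction is a small constant that we have not optimized, whereas for $r=1$ the sharp fraction for the convex program is known \cite{HLX}.
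\end{remark}

The geometric part of the proof also applies to least squares. This costs a logarithm when $r<\log n$, and there is no protection against outliers.

\begin{theorem}\label{thm:ls}
Fix $V$ as above and let $m\ge Cn(r+\log n)$, where $C$ is an absolute constant. With probability at least $1-Cn^{-10}$, for all $M\succeq0$ with range in $V$, all $\xi$ and all $p\ge r$, every $U\in\F^{n\times p}$ with $\nabla L(U)=0$ and $\nabla^2L(U)\succeq0$ satisfies
\[
\fn{UU^*-M}\le C\sqrt r\,\|\Xi\|,\qquad \Xi=\frac1m\sum_{i=1}^m\xi_ia_ia_i^* .
\]
\end{theorem}

This is the error bound of \cite[Theorem 4]{M1}, with \eqref{eq:mcrae} replaced by $p\ge r$. So at this sample size neither overparametrization nor any dependence on the eigenvalues is needed. Theorem \ref{thm:ls} shares with \cite{M3} the use of upper isometry on the tangent space only, and may overlap with that work for some search ranks. Theorem \ref{thm:main} is our main result.

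\subsection{Organization}
Section \ref{sec:geo} outlines the argument and states the concentration estimates. Section \ref{sec:proof} proves both theorems. Section \ref{sec:flow} deduces that gradient flow succeeds from a random initial point. The concentration estimates are proved in the Appendix.

\section{Geometric Properties of the Self-Scaled Loss Function}\label{sec:geo}

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_*$ for the nuclear norm. For Hermitian matrices, $\ip{X,Y}=\tr(XY)$. We put $\E_m f=\frac1m\sum_if(a_i)$, while $\E f$ is the mean of $f(a)$ over a fresh Gaussian vector $a$. Let $\omega=2$ if $\F=\R$ and $\omega=1$ if $\F=\mathbb C$. The constants $C,c$ and those in $O(\cdot)$ are absolute unless they carry a subscript.

The proof has three steps.
\begin{description}
\item[Step 1] Bound the change of the loss from above in terms of one Hermitian matrix $S$.
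\item[Step 2] Prove uniform concentration for $S$, and for the curvature in directions close to $V$.
\item[Step 3] Show that at a critical point the range of $U$ is almost invariant under $M$, and use this to find a direction of negative curvature close to $V$.
\end{description}

\subsection{Step 1}
Fix $U$. Let $\sigma^2$ be the smallest eigenvalue of the $p\times p$ matrix $U^*U$, let $v$ be a corresponding unit eigenvector, and put $u=Uv$. Thus $\|u\|=\sigma$.

For the loss $F$, suppose that the infimum in \eqref{eq:F} is attained at some $s>0$, and put $\psi_i=s\gamma'(\rho_i(U)/s)$. For the loss $L$, put $s=1$ and $\psi_i=\rho_i(U)$. In both cases define
\[
S=\frac1m\sum_{i=1}^m\psi_ia_ia_i^*,\qquad \cC(Y)=\ip{S,Y}+\omega\,\E_m\big[|a^*u|^2\,a^*Ya\big].
\]

\begin{lemma}\label{lem:exp}
Let $\Phi$ be $F$ or $L$. If $SU\ne0$, then $\Phi$ decreases at a linear rate along some direction from $U$. If $SU=0$ and $Y\succeq0$ is nonzero, there is $\Delta$ with $\fn\Delta=1$ and
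\[
\limsup_{t\to0}\frac{\Phi(U+t\Delta)-\Phi(U)}{t^2}\le\frac{\cC(Y)}{s\tr Y}.
\]
\end{lemma}

\begin{proof}
Let $d_i=\rho_i(U+t\Delta)-\rho_i(U)=2t\re(a_i^*U\Delta^*a_i)+t^2\|\Delta^*a_i\|^2$. We have $F\le G(\cdot,s)$ with equality at $U$, and $\gamma'$ is $1$-Lipschitz. Hence
\begin{align*}
s\big(\Phi(U+t\Delta)-\Phi(U)\big)&\le\frac1m\sum_i\Big(\psi_id_i+\frac{d_i^2}2\Big)\\
&=2t\re\tr(\Delta^*SU)+t^2\Big(\ip{S,\Delta\Delta^*}+2\E_m(\re a^*U\Delta^*a)^2\Big)+o(t^2),
\end{align*}
and for $\Phi=L$ the first line is an equality. This gives the first claim.

Now take $\Delta=wv^*$ with $\|w\|=1$, so that $U\Delta^*=uw^*$. Over $\R$ the coefficient of $t^2$ is $\cC(ww^*)$. Over $\mathbb C$ its average over the two choices $w$ and $\mathrm iw$ is $\cC(ww^*)$. Finally, $\cC(Y)/\tr Y$ is a convex combination of the values $\cC(ww^*)$ at the unit eigenvectors of $Y$.
\end{proof}

\subsection{Step 2}
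For Hermitian $Y$ let $q_Y(a)=a^*Ya-\tr Y$. For $k\ge1$ let
\[
\cK_k=\big\{q_Y+b:\ \fn Y\le1,\ \|Y\|_*\le3\sqrt k,\ b\in[-1,1]\big\}.
\]
By diagonalization and Bernstein's inequality, every $f\in\cK_k$ has subexponential norm at most $C$. The Gaussian fourth moments give
\begin{equation}\label{eq:mom}
\E q_Y=0,\qquad \E[q_Xq_Y]=\omega\ip{X,Y},\qquad \E|a^*x|^2|a^*w|^2=\|x\|^2\|w\|^2+\omega|x^*w|^2 .
\end{equation}
The next three lemmas are proved in the Appendix. The first controls the gradient of $F$.

\begin{lemma}\label{lem:ulln}
Let $0<\eta<1$ and $m\ge C_\eta nk$. With probability at least $1-C_\eta e^{-n}$,
\[
\big|(\E_m-\E)\big[\phi(f)\tilde\phi(\tilde f)\big]\big|\le\eta
\]
for all $f,\tilde f\in\cK_k$ and all $1$-Lipschitz $\phi,\tilde\phi:\R\to\R$ with $\sup|\phi|\le1$ and $|\tilde\phi(0)|\le1$.
\end{lemma}

The fourth-order term in $\cC$ does not concentrate uniformly in $u$ when $m\ll n\log n$. We avoid this by tilting the test direction slightly, so that it becomes orthogonal to the few $a_i$ that are most aligned with $u$. Adaptively chosen rows are also removed in \cite{CJWX}, there to prove a lower isometry. Let $Q$ be the orthogonal projection onto $V$.

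\begin{lemma}\label{lem:tilt}
Let $0<\delta<1$ and $m\ge C_\delta nr$. With probability at least $1-C_\delta e^{-c_\delta n}$, for every $x\in\F^n$ there is an orthogonal projection $J$ such that $\|(I-J)Q\|\le\delta$ and
\[
\E_m|a^*x|^2|a^*Jw|^2\le(1+\delta)\|x\|^2\|w\|^2+\omega|x^*w|^2\qquad\text{for all }w\in V.
\]
\end{lemma}

The third lemma is used only for least squares. For a subspace $W$ with orthogonal projection $\Pi$, let $T_W$ be the space of Hermitian $Y$ with $(I-\Pi)Y(I-\Pi)=0$. Its elements have rank at most $2\dim W$.

\begin{lemma}\label{lem:tan}
Fix a subspace $W$ of dimension $k\ge1$. Let $0<\delta<1$ and $m\ge C_\delta n(k+\log n)$. With probability at least $1-C_\delta n^{-10}$, the following hold for all $f\in\cK_k$, all $Y\in T_W$ with $\fn Y\le1$, and all unit vectors $x\in\F^n$, $w\in W$:
\begin{itemize}
\item[(a)] $|\E_mf-\E f|\le\delta$ and $\E_mf^2\ge\E f^2-\delta$;
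\item[(b)] $|(\E_m-\E)[fq_Y]|\le\delta\big(1+(\E_mf^2)^{1/2}\big)$;
\item[(c)] $\E_m|a^*x|^2|a^*w|^2\le1+\delta+\omega|x^*w|^2$;
\item[(d)] $\E_mq_I^2\le3n$ and $\E_m|a^*x|^2\|a\|^2\le n(1+\delta+Cn^{-1/2})$.
\end{itemize}
\end{lemma}

\subsection{Step 3}
The rest is deterministic. Let $P$ be the orthogonal projection onto the range of $U$, and let $P^\perp=I-P$. Under restricted isometry, one can find negative curvature by testing $\cC$ on $P^\perp MP^\perp$, the part of $M$ that $U$ misses; compare \cite{Zh}. The range of that matrix moves with $U$, and our estimates do not control $\cC$ there. We test instead on
\[
Y_0=M^{1/2}P^\perp M^{1/2}.
\]
It has the same eigenvalues as $P^\perp MP^\perp$, but its range lies in the fixed space $V$. The first-order condition will show that the exchange costs little.

\section{Proof of the main results}\label{sec:proof}

\subsection{Notation and General Assumptions}
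We keep the notation above, and assume that $p\ge r$, $QM=M$ and $UU^*\ne M$.
\begin{itemize}
\item[(A1)] Put $H=UU^*-M$ and $h=(\omega\fn H^2+(\tr H)^2)^{1/2}$. Since $H$ is positive semidefinite on $V^\perp$, it has at most $r$ negative eigenvalues. Therefore
\[
\|H\|_*\le|\tr H|+2\sqrt r\fn H\le3\sqrt r\,h .
\]
So $f(a):=a^*Ha/h$ belongs to $\cK_r$ for every $p$, and $\E f^2=1$. This count of negative eigenvalues is familiar from convex recovery; see for example \cite{SX}.

\item[(A2)] Put $B=PMP^\perp$ and $\tau=\tr(MP^\perp)=\tr Y_0$. From $HP^\perp=-MP^\perp$ we get
\[
\fn{Y_0}=\fn{P^\perp MP^\perp}\le\fn{MP^\perp}\le h,\qquad 0\le\tau\le\sqrt r\,h .
\]

\item[(A3)] Given $\mu\in\R$, put $N=S-\mu I-\omega H$. If $SU=0$, then $SP=PS=0$, and so
\begin{equation}\label{eq:crit}
\ip{S,H}=-\tr(SMP^\perp),\qquad \omega B=PNP^\perp .
\end{equation}
\end{itemize}

\begin{definition}
The triple $(S,\mu,g)$ is \emph{$\delta$-accurate} if $g\ge h$ and
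\[
|\mu-\tr H|\le\delta g,\qquad |\ip{S,H}-g^2|\le\delta g^2,\qquad \fn{QN}\le\delta g .
\]
\end{definition}

\subsection{Expectations}
By \eqref{eq:mom}, $\E[(a^*Ha)aa^*]=\omega H+(\tr H)I$. We show that $S$ is close to this matrix. For the loss $F$, the reason is that the optimal width is of order $h/\beta$. Typical residuals then fall in the quadratic part of $\gamma$, while large residuals and outliers are clipped.

Both choices of $\gamma$ are convex, $\gamma'$ is $1$-Lipschitz, and
\begin{equation}\label{eq:gam}
|\gamma'(t)|\le1,\qquad|\gamma'(t)-t|\le t^2,\qquad \tfrac14\min(t^2,1)\le\chi(t)\le\min(t^2,1),
\end{equation}
where $\chi(t)=\gamma(0)-\gamma(t)+t\gamma'(t)$. Indeed, $\chi(t)=\frac12\min(t^2,1)$ for $\gamma_1$, and $\chi(t)=1-(1+t^2)^{-1/2}$ for $\gamma_2$.

\begin{lemma}\label{lem:SF}
Let $\beta\le\beta_0$, and suppose that the conclusion of Lemma \ref{lem:ulln} holds with $k=r$ and $\eta=\beta^4$. If $\nu(\xi)\le\beta^4h$, then the infimum in \eqref{eq:F} is attained at some $s\in[h/(4\beta),2h/\beta]$. With $\mu=\frac1m\sum_i\psi_i$, the triple $(S,\mu,h)$ is $C\beta$-accurate, and
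\begin{equation}\label{eq:N}
|\ip{N,Y}|\le C\beta h\fn Y\qquad\text{for all Hermitian $Y$ of rank at most }2r.
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ lie in the stated interval, so that $\lambda=h/s\in[\beta/2,4\beta]$. We may assume that $\lambda\le1/2$. Put
\[
t_i=\rho_i(U)/s=\lambda f(a_i)-\xi_i/s,\qquad d_i=\min(|\xi_i|/s,2).
\]
By the definition of $\nu$, we have $\frac1m\sum_id_i\le2\beta^4+\nu(\xi)/s\le3\beta^4$. Replacing $t_i$ by $\lambda f(a_i)$ changes $\min(t_i^2,1)$ by at most $2d_i$, and changes $\gamma'(t_i)$ by at most $d_i$. Lemma \ref{lem:ulln} and $\E f^4\le C$ therefore give
\[
\frac1m\sum_i\min(t_i^2,1)=\E\min(\lambda^2f^2,1)+O(\beta^4)=\lambda^2+O(\beta^4).
\]
Now $\partial_sG=\beta^2-\frac1m\sum_i\chi(t_i)$. By \eqref{eq:gam}, for small $\beta_0$ this is negative at $s=h/(4\beta)$ and positive at $s=2h/\beta$. Since $G$ is convex in $s$, its infimum is attained in between. Fix such a minimizer $s$.

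Let $\tilde f\in\cK_r$ and $R=\beta^{-2}$. Lemma \ref{lem:ulln} and $\E(|\tilde f|-R)_+\le\E\tilde f^2/R$ give
\[
\frac1m\sum_id_i|\tilde f(a_i)|\le3\beta^4R+2\E_m(|\tilde f|-R)_+=O(\beta^2).
\]
Using Lemma \ref{lem:ulln} again, and then $|\gamma'(t)-t|\le t^2$, we obtain
\[
\frac1m\sum_i\psi_i\tilde f(a_i)=\frac h\lambda\Big(\E\big[\gamma'(\lambda f)\tilde f\big]+O(\beta^2)\Big)=h\,\E[f\tilde f]+O(\beta h).
\]
The choice $\tilde f=1$ gives $\mu=\tr H+O(\beta h)$. The choice $\tilde f=q_Y$ gives $\ip{N,Y}=O(\beta h)$ whenever $\fn Y\le1$ and $\|Y\|_*\le3\sqrt r$. This contains \eqref{eq:N}. It also applies to $Y=H/h$, so
\[
\ip{S,H}=\mu\tr H+\omega\fn H^2+\ip{N,H}=h^2+O(\beta h^2).
\]
Finally, the matrix $Y=QN+NQ$ has rank at most $2r$ and satisfies $\ip{N,Y}=2\fn{QN}^2$ and $\fn Y\le2\fn{QN}$. So \eqref{eq:N} gives $\fn{QN}\le C\beta h$.
\end{proof}

\begin{lemma}\label{lem:SL}
Let $0<\delta<1$. Put $W=V$ if $r\le\delta^2n$, and $W=\F^n$ otherwise. Suppose that the conclusions of Lemma \ref{lem:tan} hold for $W$ and $\delta$, and that $\sqrt r\|\Xi\|\le\delta^2h$. For the loss $L$, put
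\[
\mu=h\,\E_mf,\qquad g=h\max\big(1,(\E_mf^2)^{1/2}\big).
\]
Then $(S,\mu,g)$ is $C\delta$-accurate, and $\fn{\Pi N}\le C\delta g$.
\end{lemma}

\begin{proof}
Here $S=h\,\E_m[faa^*]-\Xi$, and $k=\dim W$ satisfies $r\le k\le r/\delta^2$. We have $\ip{S,H}=h^2\E_mf^2-\ip{\Xi,H}$, and $|\ip{\Xi,H}|\le3\delta^2h^2$ by (A1). The first two accuracy conditions thus follow from Lemma \ref{lem:tan}(a). For $Y\in T_W$ with $\fn Y\le1$, part (b) gives
\[
|\ip{N,Y}|=\big|h(\E_m-\E)[fq_Y]-\ip{\Xi,Y}\big|\le2\delta g+\sqrt{2k}\,\|\Xi\|\le4\delta g .
\]
Taking $Y$ proportional to $\Pi N+N\Pi$ yields $\fn{QN}\le\fn{\Pi N}\le4\delta g$.
\end{proof}

\subsection{Non-Vanishing Gradient}
The gradient of $F$ can vanish only where $B$ is small.

\begin{lemma}\label{lem:BF}
In the setting of Lemma \ref{lem:SF}, $SU=0$ implies $\fn B\le C\beta h$.
\end{lemma}

\begin{proof}
By \eqref{eq:crit} and \eqref{eq:N}, $2\omega\fn B^2=\ip{N,B+B^*}\le C\beta h\fn B$.
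\end{proof}

For least squares, \eqref{eq:N} is not available. We make up for it with one instance of the second-order condition.

\begin{lemma}\label{lem:BL}
In the setting of Lemma \ref{lem:SL}, $SU=0$ and $\cC(I)\ge0$ imply $\fn B\le C\sqrt\delta\,g$.
\end{lemma}

\begin{proof}
If $W=\F^n$, this follows from $\omega B=PNP^\perp$. So assume that $r\le\delta^2n$. Put $\theta=-\mu/\omega$ and $H_0=PHP$. We have $\tr(HMP^\perp)=-\fn{MP^\perp}^2$ and $|\tr(NMP^\perp)|\le\fn{NQ}\,h$. Hence \eqref{eq:crit} gives
\[
g^2=\omega\theta\tau+\omega\fn{MP^\perp}^2+O(\delta g^2).
\]
Since $h\le g$ and $\fn H^2=\fn{H_0}^2+\fn B^2+\fn{MP^\perp}^2$, it follows that
\begin{equation}\label{eq:ls1}
\fn{H_0}^2+\fn B^2+(\tr H)^2/\omega\le\theta\tau+C\delta g^2 .
\end{equation}
By Lemma \ref{lem:tan}(d),
\[
\tr S=n\mu+h\,\E_m[fq_I]-\tr\Xi\le n\mu+\sqrt{3n}\,g+n\|\Xi\|.
\]
Insert this and the second bound of (d) into $\cC(I)\ge0$. Using $n^{-1/2}\le\delta/\sqrt r$, we get
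\begin{equation}\label{eq:ls2}
\theta\le(1+C\delta)\sigma^2+C\delta g/\sqrt r .
\end{equation}
If $\theta\le0$ or $\sigma=0$, then $\theta\tau\le C\delta g^2$ by (A2) and \eqref{eq:ls2}, and \eqref{eq:ls1} finishes the proof.

Otherwise $P$ has rank $p\ge r$. Put $t=\min(\theta,\sigma^2)>0$ and $\ell=\fn{H_0-tP}$. Then
\begin{equation}\label{eq:ls3}
t\sqrt r\le\fn{tP}\le\ell+g,\qquad 0\le(\theta-t)\sqrt r\le C\delta(\ell+g),
\end{equation}
where the second bound uses \eqref{eq:ls2}. We have $(\tr H)^2/\omega=-\theta\tr H+O(\delta g^2)$ and $\tr H=\tr H_0-\tau$. So \eqref{eq:ls1} becomes $\fn{H_0}^2+\fn B^2\le\theta\tr H_0+C\delta g^2$. As $|\tr H_0|\le2\sqrt r\,g$, we may use \eqref{eq:ls3} to replace $\theta$ by $t$:
\begin{equation}\label{eq:ls4}
\ell^2+t\tr(H_0-tP)+\fn B^2=\fn{H_0}^2-t\tr H_0+\fn B^2\le C\delta g(\ell+g).
\end{equation}
Now split the trace along $Q$ and $I-Q$. Since $(I-Q)M=0$ and $QSP=0$,
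\[
\tr(H_0-tP)=\tr\big((I-Q)(UU^*-tP)\big)+(\theta-t)\tr(QP)-\omega^{-1}\tr(QNP).
\]
The first term is nonnegative because $UU^*\succeq\sigma^2P$, and so is the second. The third is at most $\sqrt r\fn{QN}\le C\delta\sqrt r\,g$ in modulus. By \eqref{eq:ls3} and \eqref{eq:ls4},
\[
\ell^2+\fn B^2\le C\delta g(\ell+g)\le\ell^2+C'\delta g^2.\qedhere
\]
\end{proof}

\subsection{Negative Directional Curvature}
We need two matrix inequalities. The first is of a type used in \cite{BNS,GJZ,Zh}. The second lets us exchange $MP^\perp$ for $Y_0$.

\begin{lemma}\label{lem:alg}
We have $2\sigma^2\tau\le\fn H^2$ and $\fn{Y_0-MP^\perp}\le\sqrt2\,\fn B$.
\end{lemma}

\begin{proof}
For the first inequality we may assume that $\sigma>0$, so that $P$ has rank $p\ge r$. Put $b=\tr(P(I-Q))$. Then
\begin{gather*}
\fn{P-Q}^2=p+r-2\tr(PQ)\le2b,\\
\ip{H,P-Q}=\tr\big(UU^*(I-Q)\big)+\tau\ge\sigma^2b+\tau .
\end{gather*}
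Hence $0\le\fn{H-\sigma^2(P-Q)}^2\le\fn H^2-2\sigma^2\tau$.

For the second, use an orthonormal eigenbasis of $M$, with eigenvalues $\lambda_j\ge0$. The $(j,k)$ entry of $Y_0-MP^\perp$ is $(\sqrt{\lambda_j\lambda_k}-\lambda_j)P^\perp_{jk}$, and that of $MP^\perp-P^\perp M$ is $(\lambda_j-\lambda_k)P^\perp_{jk}$. The former is no larger in modulus, because $\sqrt{\lambda_j\lambda_k}$ lies between $\lambda_j$ and $\lambda_k$. Finally, $MP^\perp-P^\perp M=B-B^*$ has Frobenius norm $\sqrt2\,\fn B$.
\end{proof}

\begin{prop}\label{prop:esc}
There is an absolute constant $\delta_0>0$ with the following property. Let $\delta\le\delta_0$. Suppose that $(S,\mu,g)$ is $\delta$-accurate, $SU=0$ and $\fn B\le\delta g$. Then $|\mu|\tau\le Cg^2$ and
\begin{equation}\label{eq:esc}
\ip{S,Y_0}+\omega\big((1+\delta)\sigma^2\tau+\omega\,u^*Y_0u\big)\le-g^2/3 .
\end{equation}
\end{prop}

\begin{proof}
Let $D=Y_0-MP^\perp$. Then $\tr D=0$ and $QD=D$, and $\fn D\le\sqrt2\,\delta g$ by Lemma \ref{lem:alg}. Hence $|\tr(SD)|\le(\omega\fn H+\fn{NQ})\fn D\le C\delta g^2$. By \eqref{eq:crit},
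\begin{equation}\label{eq:SY}
\ip{S,Y_0}=-\ip{S,H}+\tr(SD)=-g^2+O(\delta g^2).
\end{equation}
On the other hand,
\[
|\ip{S,Y_0}-\mu\tau|=|\ip{\omega H+N,Y_0}|\le3g\fn{Y_0}\le3g\min(g,\tau).
\]
With \eqref{eq:SY} this gives $|\mu|\tau\le Cg^2$. Since $|\mu|\le2g$, it also gives $g^2/2\le5g\tau$ when $\delta_0$ is small.

By Lemma \ref{lem:alg}, $\omega\sigma^2\tau\le g^2/2$. As $\tau\ge g/10$, it follows that $\sigma^2\le5g$. Because $P^\perp u=0$,
\[
u^*Y_0u=u^*Du\le\sigma^2\fn D\le C\delta g^2 .
\]
The left side of \eqref{eq:esc} is therefore at most $-g^2+g^2/2+C\delta g^2$.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the events of Lemma \ref{lem:ulln} with $k=r$, $\eta=\beta^4$, and of Lemma \ref{lem:tilt} with $\delta=\beta$. These events do not depend on $M$, $\xi$ or $p$.

(1) Since $h\ge\fn H>\beta^{-4}\nu(\xi)$, Lemma \ref{lem:SF} applies. If $SU\ne0$, Lemma \ref{lem:exp} gives a direction in which the upper limit is $-\infty$. Suppose that $SU=0$. By Lemmas \ref{lem:SF} and \ref{lem:BF}, Proposition \ref{prop:esc} applies with $g=h$ and $\delta=C\beta\ge\beta$, provided $\beta_0$ is small.

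Take $J$ from Lemma \ref{lem:tilt} for $x=u$, and put $Y=JY_0J$. The difference $Y_0-Y=(I-J)Y_0+JY_0(I-J)$ has rank at most $2r$. Since $Y_0=QY_0Q$,
\[
\fn{Y_0-Y}\le2\beta h,\qquad 0\le\tr(Y_0-Y)=\tr\big(Q(I-J)QY_0\big)\le\beta^2\tau .
\]
Write $S=\mu I+\omega H+N$. Then \eqref{eq:N} and $|\mu|\tau\le Ch^2$ give $|\ip{S,Y_0-Y}|\le C\beta h^2$. Summing the bound of Lemma \ref{lem:tilt} over a spectral decomposition of $Y_0$ gives
\[
\E_m\big[|a^*u|^2a^*Ya\big]\le(1+\beta)\sigma^2\tau+\omega\,u^*Y_0u .
\]
By \eqref{eq:esc}, $\cC(Y)\le-h^2/3+C\beta h^2\le-h^2/4$. In particular $Y\ne0$. As $\tr Y\le\sqrt r\,h$ and $s\le2h/\beta$, we have $\cC(Y)/(s\tr Y)\le-\beta/(8\sqrt r)$, and Lemma \ref{lem:exp} provides $\Delta$.

(2) The function $G$ is jointly convex in the residual vector and $s$. So $F$ is a finite convex function of the residual vector, and is continuous in $U$. From $\gamma(t)-\gamma(0)\ge\frac13\min(t^2,|t|)$ we get $\gamma(t)-\gamma(0)+\beta^2\ge\beta|t|/3$, and hence $F(U)\ge\frac\beta{3m}\sum_i|\rho_i(U)|$. The $a_i$ span $\F^n$ almost surely, so $F$ is coercive and has a global minimizer.

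Here $\nu(\xi)=0$, so by (1) every local minimizer satisfies $UU^*=M$. Since $F$ depends only on $UU^*$, all such $U$ are global minimizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ls}]
Fix a small absolute constant $\delta$. Choose $W$ as in Lemma \ref{lem:SL}, and work on the event of Lemma \ref{lem:tan}. This is allowed because $\dim W\le r/\delta^2$. Let $\nabla L(U)=0$ and $\nabla^2L(U)\succeq0$. By Lemma \ref{lem:exp}, $SU=0$ and $\cC(Y)\ge0$ for all $Y\succeq0$.

Suppose that $\fn H>\delta^{-2}\sqrt r\|\Xi\|$. By Lemmas \ref{lem:SL} and \ref{lem:BL}, Proposition \ref{prop:esc} applies with $C\sqrt\delta$ in place of $\delta$. By Lemma \ref{lem:tan}(c), $\cC(Y_0)$ is at most the left side of \eqref{eq:esc}, which is negative. This is a contradiction.
\end{proof}

\section{Gradient Flow with Random Initialization}\label{sec:flow}

Take $\gamma=\gamma_2$. To compute the gradient of $F$, one solves the monotone scalar equation $\frac1m\sum_i\chi(\rho_i(U)/s)=\beta^2$ for $s$, and then
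\[
\nabla F(U)=\frac2m\sum_{i=1}^m\frac{\rho_i(U)}{\sqrt{\rho_i(U)^2+s^2}}\;a_ia_i^*U .
\]
Apart from the scalar equation this takes $O(mnp)$ operations, as for least squares. The next statement is qualitative, and we do not claim a convergence rate.

\begin{corollary}
Let $\gamma=\gamma_2$. Assume the conclusions of Theorem \ref{thm:main}, and let $\xi$ have at most $\beta^4m$ nonzero entries. Then $F$ is real analytic on $\Omega=\{U:UU^*\ne M\}$. For almost every $U(0)\in\Omega$, the maximal solution in $\Omega$ of $\dot U=-\nabla F(U)$ satisfies $U(t)U(t)^*\to M$ as $t$ tends to the end of its interval of existence.
\end{corollary}

\begin{proof}
For $U\in\Omega$, Lemma \ref{lem:SF} gives $s>0$ with $\partial_sG=0$. The residuals are then not all zero, so $\partial_s^2G=\frac1m\sum_i\rho_i^2(\rho_i^2+s^2)^{-3/2}>0$. By the implicit function theorem, $s$ and $F$ are analytic on $\Omega$. By Theorem \ref{thm:main}(1), the Hessian has a negative eigenvalue at every critical point in $\Omega$.

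If $F(U(t))\to\min F$, the claim follows from Theorem \ref{thm:main}(2), continuity and coercivity. Otherwise the trajectory stays in a compact subset of $\Omega$. It then exists for all time, and by \L ojasiewicz's theorem for analytic gradient flows \cite{Loj} it converges to a critical point in $\Omega$.

We exclude this case by the standard argument of \cite{Lee}. By the center-stable manifold theorem \cite{Shub}, each such critical point has a neighborhood in which the points whose forward orbits never leave it lie in a submanifold of positive codimension. Countably many of these neighborhoods cover the critical set. The flow maps at integer times are diffeomorphisms onto their images, so the exceptional initial points form a null set.
\end{proof}

\section{Appendix}

Throughout, $\pi_R(t)=\max(-R,\min(t,R))$ with $R\ge1$.

\begin{proof}[Proof of Lemma \ref{lem:ulln}]
We use the contraction principle \cite[Theorem 4.12]{LT}. It states that if the $\epsilon_i$ are independent signs, $T\subset\R^m$ is bounded, and $\varphi$ is $1$-Lipschitz with $\varphi(0)=0$, then for every $q\ge1$
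\[
\Big\|\sup_{t\in T}\Big|\sum_i\epsilon_i\varphi(t_i)\Big|\Big\|_{L^q}\le2\Big\|\sup_{t\in T}\Big|\sum_i\epsilon_it_i\Big|\Big\|_{L^q}.
\]
By the duality of the nuclear and operator norms,
\[
Z:=\sup_{f\in\cK_k}\Big|\frac1m\sum_i\epsilon_if(a_i)\Big|\le3\sqrt k\,\Big\|\frac1m\sum_i\epsilon_i(a_ia_i^*-I)\Big\|+\Big|\frac1m\sum_i\epsilon_i\Big| .
\]
For a fixed unit vector $w$, Bernstein's inequality bounds the $L^n$ norm of $\frac1m\sum_i\epsilon_i(|a_i^*w|^2-1)$ by $C\sqrt{n/m}$. The operator norm is at most twice the maximum over a $\frac14$-net with at most $81^n$ points, and this maximum costs a factor $81$ in $L^n$. Thus $\|Z\|_{L^n}\le C\sqrt{nk/m}$.

By symmetrization and contraction, the $L^n$ norm of
\begin{equation}\label{eq:dev1}
\sup_{f\in\cK_k}\big|(\E_m-\E)(|f|-R)_+\big|
\end{equation}
is at most $C\sqrt{nk/m}$. For a fixed pair $\phi,\tilde\phi$ as in the lemma, the $L^n$ norm of
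\begin{equation}\label{eq:dev2}
\sup_{f,\tilde f\in\cK_k}\big|(\E_m-\E)\big[\phi(\pi_Rf)\,\tilde\phi(\pi_R\tilde f)\big]\big|
\end{equation}
is at most $CR\sqrt{nk/m}$. To see this, symmetrize and write $4xy=(x+y)^2-(x-y)^2$. The square is $CR$-Lipschitz on the relevant range, so contraction removes it. Then separate the two summands, subtract their values at $0$ at a cost of $O(\sqrt{n/m})$, and contract once more. By Markov's inequality, each of \eqref{eq:dev1} and \eqref{eq:dev2} is at most $CR\sqrt{nk/m}$ with probability at least $1-e^{-n}$.

For every admissible pair,
\[
\big|\phi(f)\tilde\phi(\tilde f)-\phi(\pi_Rf)\tilde\phi(\pi_R\tilde f)\big|\le(|\tilde f|-R)_++(R+1)(|f|-R)_+ .
\]
Since $\E(|f|-R)_+\le Ce^{-cR}$, we can choose $R=R(\eta)$ with $(R+2)\sup_f\E(|f|-R)_+\le\eta/8$. By the Arzel\`a--Ascoli theorem there are $C_\eta$ admissible pairs whose truncated products approximate every truncated product uniformly within $\eta/8$. If $m\ge C_\eta nk$, then with probability at least $1-C_\eta e^{-n}$ the quantity \eqref{eq:dev2} is at most $\eta/8$ for all these pairs, and \eqref{eq:dev1} is at most $\eta/(8(R+2))$. The errors add up to at most $6\eta/8$.
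\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
If $\Gamma$ is a $j\times d$ standard Gaussian matrix, then with probability at least $1-2e^{-t^2}$,
\begin{equation}\label{eq:sv}
\big|\|\Gamma^*z\|-\sqrt d\,\big|\le C(\sqrt j+t)\qquad\text{for all unit }z\in\F^j .
\end{equation}
This is \cite[Theorem 4.6.1]{Ver}, whose net proof is the same over $\mathbb C$.

Let $A_E$ be the matrix with rows $a_i^*$, $i\in E$, and let $\ell_j=\log(em/j)$. There are at most $e^{j\ell_j}$ sets $E$ of size $j$. Apply \eqref{eq:sv} to each of them with $t^2=n+2j\ell_j$. With probability at least $1-2e^{-n}$, we get $\|A_E\|^2\le C(n+j\ell_j)$ for all $j$ and all $|E|=j$. For $\|z\|\le1$, let $z_{[1]}\ge\dots\ge z_{[m]}$ be the numbers $|a_i^*z|^2$ in decreasing order. Then
\begin{equation}\label{eq:order}
\sum_{i\le j}z_{[i]}\le C(n+j\ell_j),\qquad z_{[j]}\le C\Big(\frac nj+\ell_j\Big).
\end{equation}

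\emph{Construction of $J$.} We may assume that $\|x\|=1$. Let $\ep>0$ be small in terms of $\delta$, and put $k_0=\lfloor n^2/(\ep m)\rfloor$. If $k_0=0$, take $E=\emptyset$ and $J=I$. Otherwise $m\le n^2/\ep$, and
\[
\frac rn\le\frac{nr}{\ep m},\qquad \frac{k_0\ell_{k_0}}n\le\frac n{\ep m}\log\frac{e\ep m^2}{n^2}.
\]
Both are at most $\ep^2$ when $C_\delta$ is large. Apply \eqref{eq:sv} with $t^2=2\ep^2n$ to $A_E$ and to its restriction to $V$, for all $|E|=k_0$. With probability at least $1-4e^{-\ep^2n}$, all these sets satisfy
\[
A_EA_E^*\succeq\frac n4I,\qquad\|A_EQ\|\le C\ep\sqrt n .
\]
Now let $E$ index the $k_0$ largest values of $|a_i^*x|$, and put $J=I-A_E^*(A_EA_E^*)^{-1}A_E$. Then $\|(I-J)Q\|\le C\ep$.

\emph{The fourth-order bound.} Let $w\in V$ be a unit vector and $z=Jw$. Then $\|z\|\le1$, and $a_i^*z=0$ for $i\in E$. Let $E'$ be the set of $i$ with $\max(|a_i^*x|^2,|a_i^*z|^2)>R$, where $R=C/\ep$. By \eqref{eq:order} with $j=m$, we have $|E'|\le\ep m$ if this $C$ is large. The rearrangement inequality and \eqref{eq:order} give
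\begin{align*}
\sum_{i\in E'}|a_i^*x|^2|a_i^*z|^2&\le\sum_{j\le\ep m}x_{[j+k_0]}z_{[j]}
\le x_{[k_0+1]}\sum_{j\le k_0}z_{[j]}+C\sum_{k_0<j\le\ep m}\Big(\frac nj+\ell_j\Big)^2\\
&\le\frac{Cn^2}{k_0+1}+C\ep m\log^2(e/\ep)\le C\ep m\log^2(e/\ep).
\end{align*}
The functions $|a^*x|^2$ and $|a^*z|^2$ belong to $\cK_1$. By Lemma \ref{lem:ulln} with $\eta=\ep/R$, and by \eqref{eq:mom}, the remaining indices contribute to the average at most
\[
\E_m\big[\pi_R(|a^*x|^2)\,\pi_R(|a^*z|^2)\big]\le1+\omega|x^*z|^2+\ep\le1+\omega|x^*w|^2+C\ep .
\]
It remains to choose $\ep$ with $C\ep\log^2(e/\ep)\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tan}]
We use the following case of \cite[Theorem 1]{ALPT}. Let $d\le m$, and let $X_1,\dots,X_m\in\R^d$ be independent, with $\|X_i\|\le\sqrt d$. Suppose that $\ip{X_i,z}$ has subexponential norm $O(1)$ for every unit $z$. Then with probability at least $1-2e^{-c\sqrt d}$,
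\[
\sup_{\|z\|=1}\Big|\frac1m\sum_i\big(\ip{X_i,z}^2-\E\ip{X_i,z}^2\big)\Big|\le C\sqrt{d/m}.
\]
We choose $R$ large and then $\eta$ small, both in terms of $\delta$, and work on the event of Lemma \ref{lem:ulln}.

Put $d=\lfloor\eta^2m\rfloor$. For large $C_\delta$ we have $\dim_\R T_W\le2nk\le d$, so $T_W$ embeds isometrically in $\R^d$. Let $X_i$ be the orthogonal projection of $a_ia_i^*-I$ onto $T_W$. Then $\ip{X_i,Y}=q_Y(a_i)$ for $Y\in T_W$. With probability at least $1-Cm^{-10}$, for all $i$,
\[
\fn{X_i}^2\le4\|a_i\|^2\|\Pi a_i\|^2+2k\le C(n+\log m)(k+\log m)\le d .
\]
The last inequality is where $m\ge C_\delta n\log n$ is used. Apply the cited theorem to $X_i\mathbf 1_{\{\fn{X_i}^2\le d\}}$. Truncation only lowers the expected squares, so
\begin{equation}\label{eq:up}
\E_mq_Y^2\le\E q_Y^2+C\eta\qquad\text{for all }Y\in T_W\text{ with }\fn Y\le1 .
\end{equation}

(a) The first bound is a case of Lemma \ref{lem:ulln}. The same lemma gives
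\[
\E_mf^2\ge\E_m(\pi_Rf)^2\ge\E f^2-Ce^{-cR}-R\eta .
\]

(b) We have $q_Y\in\cK_k$. Put $q'=q_Y-\pi_Rq_Y$, so that $(q')^2\le q_Y^2-(\pi_Rq_Y)^2$. By \eqref{eq:up} and Lemma \ref{lem:ulln}, both $\E_m(q')^2$ and $\E(q')^2$ are at most $Ce^{-cR}+CR\eta$. Also $|(\E_m-\E)[f\,\pi_Rq_Y]|\le R\eta$. Now bound $\E_m[fq']$ and $\E[fq']$ by the Cauchy--Schwarz inequality.

(c) We have $|a^*x|^2|a^*w|^2=(a^*Y_1a)^2+(a^*Y_2a)^2$, where
\[
Y_1=\frac{xw^*+wx^*}2,\qquad Y_2=\frac{xw^*-wx^*}{2\mathrm i},
\]
and the second term is omitted over $\R$. Each $Y_j$ lies in $T_W$, with $\fn{Y_j}\le1$ and $|\tr Y_j|\le1$. Expand $(q_{Y_j}+\tr Y_j)^2$ and use \eqref{eq:up} and $|\E_mq_{Y_j}|\le\eta$. The empirical mean exceeds the value in \eqref{eq:mom} by at most $C\eta$.

(d) The variables $q_I(a_i)^2/n$ have mean $\omega\le2$ and bounded twentieth moments. Rosenthal's and Markov's inequalities give $\E_mq_I^2\le3n$ with probability at least $1-Cm^{-10}$. On the event \eqref{eq:order}, $\E_m|a^*x|^4\le C(1+n^2/m)$. Hence
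\[
\E_m|a^*x|^2\|a\|^2=n\,\E_m|a^*x|^2+\E_m\big[|a^*x|^2q_I\big]\le n\big(1+\eta+Cn^{-1/2}+C\sqrt{n/m}\big).\qedhere
\]
\end{proof}

\end{document}
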